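\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{algorithm*}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathtt{ALG}}
\newcommand{\Top}{\mathrm{top}^{\ell}}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\samples}{\mathbf{s}}

\title{Prophets with Overbooking: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\ell$-out-of-$k$ prophet problem, an online algorithm may keep $k$ awards and is paid for the best $\ell$ of them. Ezra, Feldman and Nehama proved that a threshold computed from one sample per distribution has competitive ratio $1-\ell\cdot e^{-\Theta((k-\ell)^2/k)}$.

We give a short proof of their theorem. Whenever the threshold fails, we charge the algorithm the optimum of the samples and awards \emph{pooled together}. This charge is unaffected by swapping a sample with its award, and its expectation is at most twice the prophet's value. The proof also removes the factor $\ell$: the same algorithm has competitive ratio at least $1-4e^{-(k-\ell)^2/(16k)}$.
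\end{abstract}

\noindent\textbf{Keywords:} Prophet inequality; Single sample; Online algorithms; Overbooking.

\section{Introduction}

Suppose that $n$ non-negative awards are shown to a decision maker one at a time, and that she must keep or discard each before seeing the next. Her \emph{competitive ratio} compares what she earns with what she could have earned in hindsight.

\paragraph{Prophet.}
If the awards are independent, their distributions are known, and one award may be kept, the best ratio is $1/2$~\cite{KS}, and a fixed threshold attains it~\cite{SC}. Azar, Kleinberg and Weinberg~\cite{AKW} began the study of the case where each distribution is known only through a sample.

\paragraph{Overbooking.}
Ezra, Feldman and Nehama~\cite{EFN} allow the decision maker to keep $k$ awards, of which the best $\ell$ count. An airline that issues $k$ tickets for $\ell$ seats is an example. Their main theorem (the first theorem in Section~2.1 of~\cite{EFN}) says that, with a single sample from each distribution, the loss relative to the prophet is exponentially small in $(k-\ell)^2/k$, up to a factor $\ell$. That theorem is the subject of this paper.

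\subsection{Our Model}

The model is that of~\cite{EFN}. Fix integers $1\le\ell\le k$ and a product distribution $D=D_1\times\cdots\times D_n$ on $\mathbb{R}_{\ge0}^n$. The samples $\samples$ and the awards $\vals$ are independent draws from $D$. An algorithm sees $\samples$ in advance and $\vals$ online, and accepts a set $W$ of at most $k$ awards. The arrival order is arbitrary, and may depend on all the realized values.

For a collection $S$ of non-negative numbers, $\Top(S)$ is the sum of its $\ell$ largest members, or of all of them if there are fewer. The algorithm has competitive ratio $\rho$ if, for every $D$,
\[
\E[\Top(W)]\ \ge\ \rho\cdot\E[\Top(\vals)].
\]

\subsection{Our Results and Techniques}

The algorithm of~\cite{EFN} uses the $\tau$-th highest sample as a threshold. Table~\ref{t:results} compares the two analyses.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
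\begin{tabular}{|c|c|c|}
\hline
 & Analysis in~\cite{EFN} & This paper (\ref{thm:main})\\ \hline
$\ell\le\tau\le k$ & $1-4\ell\, e^{-\delta^2/(8k)}$ & $1-4e^{-(\delta+1)^2/(4k)}$\\ \hline
$\tau=(\ell+k)/2$ & $1-4\ell\, e^{-(k-\ell)^2/(32k)}$ & $1-4e^{-(k-\ell)^2/(16k)}$\\ \hline
\end{tabular}
\caption{Guarantees on the competitive ratio, with $\delta=\min(\tau-\ell,\,k-\tau)$.}
\label{t:results}
\end{table}

\noindent\textbf{Theorem [single-sample, prophet, positive result]:}
Taking the sample of rank $(\ell+k)/2$ as the threshold gives an $\ell$-out-of-$k$ prophet inequality with competitive ratio $1-4e^{-(k-\ell)^2/(16k)}$.
\medskip

The algorithm ties with the prophet unless fewer than $\ell$ or more than $k$ awards beat the threshold. Such a failure is unlikely. The difficulty is that it may happen exactly when the awards are valuable, so a small probability of failure does not by itself mean a small loss.

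Most of the proof in~\cite{EFN} deals with this correlation. It writes the algorithm's value as a telescoping sum over the gaps between the $2n$ sorted numbers. For each prefix of the sorted list, it compares the probabilities that the entries of the prefix are used by the algorithm and by the prophet. It then converts the resulting additive errors into multiplicative ones, at the cost of a factor $2\ell$, and reassembles the sum.

We replace all of these steps with the inequalities
\[
\Top(\vals)\ \le\ \Top(\samples\cup\vals)\ \le\ \Top(\samples)+\Top(\vals).
\]
Once the unordered pairs $\{s_i,v_i\}$ are fixed, the middle term is a constant, so it cannot be correlated with failure. By the left inequality it covers any loss. By the right inequality it is at most twice the prophet's expected value. No individual award needs to be followed, and all that remains is a tail bound for fair coins.

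\subsection{Related Work}

The closest work is~\cite{EFN}, which contains the only earlier proof we know of the theorem for general $\ell$ and $k$. Besides its algorithm, we keep two of its ingredients. One is to fix the pairs and let fair coins decide which member is the sample, a device that goes back to~\cite{AKW}. The other is to detect failure by counting samples among the highest entries. Our contribution is the charging argument of Lemma~\ref{lem:charge}. The factor $2$ in that lemma extends an observation used in~\cite{EFN}, that the highest entry is an award with probability $1/2$. Comparisons of a similar kind appear elsewhere, for example in the reduction from several samples to one by D\"utting et al.~\cite{DKLRS}.

Later work treats the two ends of the parameter range. For $\ell=k=1$, Rubinstein, Wang and Weinberg~\cite{RWW} obtain the ratio $1/2$ from a single sample, and Ezra~\cite{Ezra} gives another proof. For $\ell=k$, Nuti and Westbrook~\cite{NW} analyze sample thresholds. Their bound for large $k$ combines a pricing lemma of Chawla, Devanur and Lykouris~\cite{CDL} with a comparison of order statistics by Nuti and Vondr\'ak~\cite{NV}. For $\ell=1$ and known distributions, a problem studied by Assaf and Samuel-Cahn~\cite{ASC}, the bounds of~\cite{EFN} were improved by Harb~\cite{Harb} and by Har-Peled, Harb and Livanos~\cite{HHL}. Our proof uses none of these results.

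\section{$\ell$-out-of-$k$ Prophet Inequalities}

\subsection{Single-Sample Algorithm}

Fix an integer $\tau$ with $\ell\le\tau\le k$. We assume $n\ge\tau$, since otherwise every award can be accepted. We call the $2n$ samples and awards \emph{entries}.

\begin{algorithm*}[$\ALG^\tau$, from~\cite{EFN}]\mbox{}
\begin{itemize}
\item \textbf{Offline:} Label the entries by a uniformly random permutation of $1,\dots,2n$. Entries are compared by value, and by label in case of a tie. Let $T$ be the $\tau$-th highest sample.
\item \textbf{Online:} Accept each award higher than $T$, until $k$ have been accepted.
\end{itemize}
\end{algorithm*}

\begin{theorem}\label{thm:main}
Let $\delta=\min(\tau-\ell,\,k-\tau)$. Then $\ALG^\tau$ has competitive ratio at least $1-4e^{-(\delta+1)^2/(4k)}$. In particular, for $\tau=(\ell+k)/2$, rounded either way, the ratio is at least
\[
1-4e^{-(k-\ell)^2/(16k)}.
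\]
\end{theorem}

Swapping the entries $s_i$ and $v_i$, together with their labels, does not change the distribution of the input. We may therefore draw the $n$ unordered pairs first, and then toss an independent fair coin for each pair to decide which member is the award. It suffices to prove the guarantee for each choice of pairs and then average. \emph{From now on the pairs are fixed, and probabilities and expectations are over the coins.}

Let $N$ be the number of awards higher than $T$, and let $F$ be the event that $N<\ell$ or $N>k$.

\begin{lemma}\label{lem:charge}
$\E[\Top(W)]\ge(1-2\Pr[F])\cdot\E[\Top(\vals)]$.
\end{lemma}

\begin{proof}
The pooled optimum $P=\Top(\samples\cup\vals)$ does not depend on the coins. Since $P\le\Top(\samples)+\Top(\vals)$, and the two summands have the same distribution, $P\le2\,\E[\Top(\vals)]$.

Outside $F$, all $N\ge\ell$ awards higher than $T$ are accepted, so the algorithm loses nothing. On $F$, it loses at most $\Top(\vals)\le P$. Hence
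\[
\E[\Top(\vals)-\Top(W)]\ \le\ \Pr[F]\cdot P\ \le\ 2\Pr[F]\cdot\E[\Top(\vals)].\qedhere
\]
\end{proof}

The second lemma uses Hoeffding's inequality~\cite{Hoeffding}: if $Z$ is a sum of at most $m$ independent uniform $\pm1$ signs and $d>0$, then $\Pr[Z\ge d]=\Pr[Z\le-d]\le e^{-d^2/(2m)}$.

\begin{lemma}\label{lem:fail}
$\Pr[F]\le2e^{-(\delta+1)^2/(4k)}$.
\end{lemma}

\begin{proof}
Let $Z_m$ be the number of awards minus the number of samples among the $m$ highest entries (among all entries, if $m>2n$). This set of entries is fixed. A pair with exactly one member in it contributes a uniform sign to $Z_m$, and every other pair contributes $0$. So $Z_m$ is a sum of at most $m$ independent signs.

The rank of $T$ among all entries is $\tau+N$. If $N<\ell$, the $\tau+\ell-1$ highest entries include $T$, and so contain at least $\tau$ samples. If $N>k$, the $\tau+k$ highest entries exclude $T$, and so contain at most $\tau-1$ samples. Thus
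\begin{equation}\label{eq:cuts}
N<\ell\ \Longrightarrow\ Z_{\tau+\ell-1}\le-(\tau-\ell+1),
\qquad
N>k\ \Longrightarrow\ Z_{\tau+k}\ge k-\tau+2.
\end{equation}
Each of these is a deviation of at least $\delta+1$ in a sum of at most $2k$ signs, and has probability at most $e^{-(\delta+1)^2/(4k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substitute Lemma~\ref{lem:fail} into Lemma~\ref{lem:charge}. For $\tau=(\ell+k)/2$, rounded either way, $\delta+1\ge(k-\ell)/2$.
\end{proof}

\paragraph{Remark (the leading constant).}
Theorem~\ref{thm:main} is stronger than the explicit bound proved in~\cite{EFN}, for every $\ell\le\tau\le k$. The statement in~\cite{EFN} absorbs the leading constant $4$ into the $\Theta(\cdot)$. For completeness, we check that this can be done even for small parameters: with $x=(k-\ell)^2/k$, the ratio is always at least $1-\ell e^{-x/96}$.

For $\ell\ge2$, the relative loss is at most $\min(1,4e^{-x/16})\le2e^{-x/32}\le\ell e^{-x/96}$.

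For $\ell=1$, we adapt an argument that Nuti and Vondr\'ak~\cite{NV} use for $k=1$. The highest entry, of value $P$, is an award with probability $1/2$. Given this, its pair contributes at most $1$ to $Z_{\tau+k}$, and the contribution of the other pairs is symmetric about $0$. So with conditional probability at least $1/2$ we have $Z_{\tau+k}\le1$. Then $N\le k$ by~\eqref{eq:cuts}, and the highest entry is accepted. The ratio is therefore at least $1/4$, and the relative loss is at most
\[
\min\bigl(\tfrac34,\,4e^{-x/16}\bigr)\ \le\ \bigl(\tfrac34\bigr)^{5/6}\bigl(4e^{-x/16}\bigr)^{1/6}\ =\ \bigl(\tfrac{243}{256}\bigr)^{1/6}e^{-x/96}\ \le\ e^{-x/96}.
\]

\section{Implications to Mechanism Design}

Section~4 of~\cite{EFN} turns a threshold $T$ into a two-phase mechanism for selling $\ell$ identical items. The first $k$ buyers whose values beat $T$ receive tickets, and the items are then sold to the ticket holders by a VCG auction with reserve $T$. It is shown there that this mechanism is truthful, and that its welfare guarantee is the competitive ratio of the threshold algorithm. Theorem~\ref{thm:main} therefore gives the following.

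\begin{corollary}
Given one sample of each buyer's value, a truthful mechanism that issues at most $k$ tickets for $\ell$ items obtains at least a $1-4e^{-(k-\ell)^2/(16k)}$ fraction of the optimal expected welfare.
\end{corollary}

For a welfare loss of $\varepsilon$, it is thus enough to overbook by $k-\ell=O\bigl(\sqrt{\ell\log(1/\varepsilon)}+\log(1/\varepsilon)\bigr)$ tickets. The earlier bound has $\log(\ell/\varepsilon)$ in place of $\log(1/\varepsilon)$.

\end{document}
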